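# Edit distance within 7+ε in time Õ(n^{13/7}): one sample and one shortest path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boroujeni, Ehsani, Ghodsi, HajiAghayi and Seddighin proved that a quantum algorithm approximates edit distance within a factor $7+\varepsilon$ in time $\widetilde O(n^{13/7}\,\mathrm{poly}(1/\varepsilon))$. We give a short, self-contained proof by a classical algorithm. It samples blocks of one string, lets each position of the other string choose its best sampled block, and computes one shortest path. The analysis consists of a triangle inequality and a leave-one-out count.

## 1. The theorem and previous work

Let $\mathrm{ed}(x,y)$ be the least length of an *edit script* turning $x$ into $y$, that is, a sequence of insertions, deletions and substitutions. Put $n=|x|+|y|$ and $d=\mathrm{ed}(x,y)$, and let $0<\varepsilon\le1$.

**Theorem 1.** *There is a classical randomized algorithm that runs in worst-case time $O(n^{13/7}\varepsilon^{-1}\log n)$ and always outputs an edit script from $x$ to $y$. With probability at least $2/3$, the script has length at most $(7+\varepsilon)d$.*

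The model is the usual RAM. The strings may have different lengths, and characters are only tested for equality. Keeping the shortest script from $O(\log n)$ runs makes the failure probability polynomially small. A quantum algorithm can run a classical one, so Theorem 1 implies the main theorem of Boroujeni et al. [4, Theorem 4.5] at full strength.

**Known results.** The proof in [4] uses Grover search, metric estimation and window-compatible transformations. Stronger classical bounds are now known.

| Source | Factor | Time, for fixed $\varepsilon,\delta$ |
|---|---|---|
| Chakraborty, Das, Goldenberg, Koucký, Saks [5] | $O(1)$ | $\widetilde O(n^{12/7})$ |
| Andoni [1] | $3+\varepsilon$ | $O(n^{1.693})$ |
| Goldenberg, Rubinstein, Saha [8] | $3+o(1)$ | $n^{1.6+o(1)}$ |
| Andoni, Nosatzki [3] | $O_\delta(1)$ | $O(n^{1+\delta})$ |
| Das, Kipouridis, Kociumaka [6], with metric weights | $3+\varepsilon$ | $\widetilde O(n^{1.6})$ |
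| Gorbachev [9] | $3$ | $\widetilde O(n^{11/6})$ |
| OpenAI [11], announced in a preprint | $1+\varepsilon$ | $n^{1+o(1)}$ |

The simplest approach I know is that of Andoni's note [2]. As presented and refined in [6, §2] and [9, §3], it has three parts:

1. Sample centers from $y$ and assign each block of $x$ its nearest center. Prove that, with high probability, each block has few matches better than its center.
2. Find those matches by a second sampling process, which passes candidate positions down a tree of intervals. The running time depends on part 1.
3. Charge the matches that this search misses to the cost of the optimal alignment.

**What is new.** The contribution is the algorithm and its proof; I claim no new record in time or accuracy. We reverse the direction of the choice, so that *each position of $y$ chooses a sampled block of $x$*. This one choice serves both as a center and as a guess for where the alignment passes.

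Each position makes only one guess, so the sparsity lemma of part 1 is unnecessary. Part 2 disappears. Part 3 becomes the short count in Lemma 3. The proof also needs no rounding of windows, no guess of $d$ and no concentration bound. Its only subroutines are the textbook dynamic program, sorting and Dijkstra's algorithm.

**Borrowed ideas.** Blocks and triangle-inequality shortcuts come from [4, 5], and searching near a sampled match comes from [5]. Nearest sampled centers appear in [2], and earlier in the distance oracles of Thorup and Zwick [13]. Matching with a free endpoint is due to Sellers [12] and is also used in [9]. The diagonal band is Ukkonen's [14]. Leave-one-out counting is a standard device; see, for example, [7].

Sections 2 and 3 contain the entire proof. An optional appendix adapts it to factor $3+\varepsilon$ and, separately, to time $\widetilde O(n^{7/4}/\varepsilon)$.

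## 2. The algorithm

Write $y(s,j]=y_{s+1}\cdots y_j$. Recall that $\mathrm{ed}$ is a metric and that $\mathrm{ed}(u,w)\ge\big||u|-|w|\big|$, with equality if one string is a suffix of the other.

The usual *edit grid* has a vertex $(a,b)$ in row $a$ and column $b$, for $0\le a\le|x|$ and $0\le b\le|y|$. Edges of weight 1 enter $(a,b)$ from $(a-1,b)$ and $(a,b-1)$. The edge from $(a-1,b-1)$ has weight 0 if $x_a=y_b$, and weight 1 otherwise. For $a\le a'$ and $b\le b'$, the distance from $(a,b)$ to $(a',b')$ is $\mathrm{ed}(x(a,a'],y(b,b'])$.

Set
$$q=\lceil n^{1/7}\rceil,\qquad L=q^3,\qquad k=q^5,\qquad m=\lfloor |x|/q\rfloor\le q^6 .$$
The *blocks* are $X_i=x((i-1)q,iq]$ for $1\le i\le m$. If $m=0$, solve the problem exactly in time $O(qn)$.

**Step 1: sample.** Draw $k$ indices independently and uniformly from $\{1,\dots,m\}$.

**Step 2: choose.** Each column $j\in\{0,\dots,|y|\}$ chooses a drawn index $p_j$ and a start $s_j\in\{0,\dots,j\}$ that minimize
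$$r_j=\mathrm{ed}\big(X_{p_j},\,y(s_j,j]\big).$$
Ties are broken by a fixed rule. The empty substring is allowed, so $r_j\le q$ and hence $j-s_j\le 2q$.

**Step 3: build a graph $H$.** Keep the grid edges that lie within any of these regions:

- the *box* $(p_jq,\,j)+[0,L]^2$, for each column $j$;
- the band $|a-b|\le 12q^6/\varepsilon$;
- the leftover rows $a\ge mq$.

In each of the rows $0,q,\dots,mq$, join neighboring vertices in *both* directions by edges of weight 1. Finally, for each block $i$ and column $j$, add the *shortcut*
$$((i-1)q,\,s_j)\longrightarrow(iq,\,j)\qquad\text{of weight }\ \mathrm{ed}(X_i,X_{p_j})+r_j .$$

**Step 4: output.** Find a shortest path in $H$ from $(0,0)$ to $(|x|,|y|)$ and output its edit script, defined next.

**Paths are scripts.** Let $(a,b)$ stand for the string $y(0,b]\,x(a,|x|]$. The source stands for $x$ and the sink for $y$. Each edge of weight $w$ turns the string of its tail into that of its head using $w$ edits:

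- A grid edge performs its usual edit, or does nothing.
- A backward edge $(a,b)\to(a,b-1)$ deletes $y_b$.
- A shortcut rewrites $X_i$ as $X_{p_j}$ and then as $y(s_j,j]$.

So the output is always a valid script, and its length is the weight of the path.

**Running time.** For each drawn $p$, run the dynamic program on the grid of $X_p$ and $y$, taking every vertex of row 0 as a source. In time $O(qn)$ this gives $\min_s\mathrm{ed}(X_p,y(s,j])$ and a minimizing $s$, for all $j$ at once. Computing $\mathrm{ed}(X_i,X_p)$ for all $i$ takes $O(mq^2)=O(qn)$ more. Over all draws, the time is $O(kqn)=O(q^{13})$.

The boxes have $O(nL^2)$ edges, the band $O(nq^6/\varepsilon)$, and the leftover rows $O(nq)$. There are $O(nm)$ row edges and shortcuts. Thus $H$ has $O(q^{13}/\varepsilon)$ edges. Listing them, sorting them into adjacency lists and running Dijkstra's algorithm takes $O(q^{13}\varepsilon^{-1}\log n)$ time. The path has at most $m$ shortcuts, and each is expanded into edits in time $O(q^2)$. Since $q^{13}=O(n^{13/7})$, the time bound follows.

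## 3. The analysis

Fix a shortest source-to-sink path $\pi$ in the full grid, independently of the sample. For $0\le i\le m$, let $v_i=(iq,j_i)$ be its first vertex in row $iq$. Let $\pi_i$ be the part of $\pi$ from $v_{i-1}$ to $v_i$. Its weight is
$$c_i=\mathrm{ed}(X_i,Y_i),\qquad\text{where }Y_i=y(j_{i-1},j_i].$$

**Lemma 2.** *The distance in $H$ from $v_{i-1}$ to $v_i$ is at most $3c_i+4r_{j_i}$.*

*Proof.* Write $p,s,r$ for the values chosen by column $j_i$. Put $W=y(s,j_i]$ and $h=|s-j_{i-1}|$. One of $Y_i$ and $W$ is a suffix of the other, and their lengths are within $c_i$ and $r$ of $q$, respectively. Hence
$$\mathrm{ed}(Y_i,W)=h\le c_i+r .$$
The triangle inequality along $X_i,Y_i,W,X_p$ gives $\mathrm{ed}(X_i,X_p)\le c_i+h+r$. Walk from $v_{i-1}$ along its row to column $s$, then take the shortcut to $v_i$. This costs at most $h+(c_i+h+r)+r\le 3c_i+4r$. ∎

Call $i$ *bad* for the sample if $r_{j_i}>c_i$ and no box contains $\pi_i$. Let $B$ be the number of bad indices.

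**Lemma 3.** $\displaystyle \mathbb E B\le \frac{m\lceil n/L\rceil}{k+1}$.

*Proof.* Make $k+1$ independent uniform draws. Call a draw *exceptional* if its value is bad for the sample formed by the other $k$ draws. Each draw is exceptional with probability $\mathbb EB/m$. It therefore suffices to show that at most $\lceil n/L\rceil$ draws are exceptional, whatever their values.

Consider an exceptional draw with value $i$. The block of every other draw is at distance greater than $c_i$ from every suffix of $y(0,j_i]$, whereas $X_i$ is at distance $c_i$ from the suffix $Y_i$. So no other draw has value $i$. Moreover, if we omit any *other* draw instead, column $j_i$ chooses $i$ and creates the box $v_i+[0,L]^2$.

Now take two exceptional draws with values $i<i'$. The sample omitting $i'$ has the box $v_i+[0,L]^2$. Since $i'$ is bad for that sample, this box does not contain $\pi_{i'}$. As $\pi$ is monotone, the coordinate sum of $v_{i'}$ must exceed that of $v_i$ by more than $L$. All these coordinate sums lie in $[1,n]$, so at most $\lceil n/L\rceil$ draws are exceptional. ∎

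**Proof of Theorem 1.** It remains to bound the source-to-sink distance in $H$.

Suppose first that $d\le 12q^6/\varepsilon$. Every grid edge that changes $a-b$ changes it by 1 and costs 1. So $\pi$ lies in the band, and the output is optimal.

Suppose now that $d>12q^6/\varepsilon$. The distance in $H$ from $v_{i-1}$ to $v_i$ is at most

- $c_i$, if a box contains $\pi_i$;
- $7c_i$, if $r_{j_i}\le c_i$, by Lemma 2;
- $3c_i+4q$, if $i$ is bad, by Lemma 2 and $r_{j_i}\le q$.

The part of $\pi$ after $v_m$ lies in the leftover rows, so it belongs to $H$. The output therefore has length at most $7d+4qB$.

By Lemma 3, $\mathbb E[qB]\le q\cdot q^6\cdot q^4/q^5=q^6$. By Markov's inequality, $qB\le3q^6$ with probability at least $2/3$. In that event the output has length at most $7d+12q^6\le(7+\varepsilon)d$. ∎

## Appendix: two variants (not needed for Theorem 1)

Part (a) below shows that the simplification does not depend on settling for factor 7. Part (b) also covers the second quantum result of [4, Theorem 5.1], a larger constant factor in time $O(n^{1.781})$.

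Here we assume a polynomially bounded integer alphabet and use one published result [10]: *given $K$, one can in time $O(n+K^2)$ either find an optimal script or report that $d>K$.*

**Theorem 4.** *With probability at least $2/3$, one can find a script of length at most*

- *(a) $(3+\varepsilon)d$, in time $\widetilde O(n^{13/7}/\varepsilon^2)$;*
- *(b) $(7+\varepsilon)d$, in time $\widetilde O(n^{7/4}/\varepsilon)$.*

**Common setup.** We reset $q,L,k$ below and introduce a column spacing $g$. Trim the ends of the strings so that $q$ divides $|x|$ and $g$ divides $|y|$. This changes distances and script lengths by at most $q+g$. If $x$ becomes empty, solve the original problem exactly.

The *lattice points* are the vertices $(iq,j)$ with $g\mid j$. Replace the band, the leftover rows and the row edges by *lattice edges*. These join horizontal lattice neighbors in both directions with weight $g$, and join $((i-1)q,j)$ to $(iq,j)$ with weight $q$. They too are edit scripts.

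In the analysis, set $j_m=|y|$ and round every $j_i$ down to a multiple of $g$. Redefine $v_i,Y_i,c_i$ accordingly, and let $\pi_i$ be a shortest grid path from $v_{i-1}$ to $v_i$. Then
$$\sum_i c_i\le d+q+g+2(g-1)m. \tag{1}$$
Lattice edges alone lead from $v_{i-1}$ to $v_i$ at cost
$$q+|Y_i|\le c_i+2q. \tag{2}$$

The proof of Lemma 3 used only the following. Each index $i$ that can be bad has a fixed *chooser*, which was column $j_i$. The chooser scores blocks independently of the sample and picks a drawn block of least score. It gives $X_i$ a score at most $c_i$, and it creates the box at $v_i$ if it picks $i$. The index is bad if all drawn scores exceed $c_i$ and no box contains $\pi_i$. Both variants keep these properties, so Lemma 3 applies to them.

**Proof of (a).** Put $t=\lceil n^{1/14}\rceil$ and $(g,q,L,k)=(t,t^2,t^6,t^9)$. The choosers are the $O(t^{14})$ windows $(s,j]$ with $g\mid s$, $g\mid j$ and $0\le j-s\le2q$.

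Each window picks a drawn $p$ minimizing $r=\mathrm{ed}(X_p,y(s,j])$ and creates the box at $(pq,j)$. For every $i$, it also creates a shortcut $((i-1)q,s)\to(iq,j)$ of weight $\mathrm{ed}(X_i,X_p)+r$.

One table of size $O(q^2)$ for each draw and each start $s$ gives all scores, in total time $O(t^9\cdot t^{13}\cdot t^4)=O(t^{26})$. The block distances take $O(t^{25})$. The graph has $O(t^{14}(L^2+m))=O(t^{26})$ edges.

If $|Y_i|>2q$, then $c_i>q$, so route (2) costs at most $3c_i$. We never call such an index bad. Otherwise, its chooser is the window $(j_{i-1},j_i]$. That window's shortcut costs at most $c_i+2r$, which is at most $3c_i$ when $r\le c_i$.

Using (2) for bad indices, the total cost is at most $3\sum c_i+2qB$. Lemma 3 gives $\mathbb E[qB]\le t^{13}$. By (1) and Markov's inequality, the script has length at most $3d+Ct^{13}$ with probability at least $2/3$, for an absolute constant $C$. The case $d\le Ct^{13}/\varepsilon$ is solved exactly by [10]. ∎

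**Proof of (b).** Put $q=\lceil n^{1/8}\rceil$ and $L=q^3$. We may assume $q\ge2$ and $\varepsilon\ge q^{-2}$, since otherwise the quadratic algorithm is fast enough. By [10], we may also assume $d>q^7$.

Try every power of two $D\in[q^7,4n]$ and keep the shortest script. For each $D$, set
$$g=\lceil\varepsilon D/q^7\rceil\le4q,\qquad k=\lceil q^{13}/(\varepsilon D)\rceil .$$
Keep only the lattice points with $|iq-j|\le2D$.

The choosers are the columns $j$ divisible by $g$. Such a column scores $p$ by $\min_{s\le j,\ g\mid s}\mathrm{ed}(X_p,y(s,j])$ if $|pq-j|\le D$, and by $\infty$ otherwise. If some drawn score is finite, the column creates its box as in Step 3, and its shortcuts for those $i$ with $|iq-j|\le D$.

Minimizing starts still satisfy $j-s\le2q$. So each draw is compared only with a substring of $y$ of length $O(D)$ and with $O(D/q)$ blocks. The total time for this is $O(kqD)=O(q^{14}/\varepsilon)$. The number of edges is
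$$O\big((n/g+1)L^2+mD/g\big)=O(q^{14}/\varepsilon).$$

Consider the value of $D$ with $2d\le D<4d$. Every $v_i$ satisfies $|iq-j_i|\le d+q+2g\le D$, so column $j_i$ gives $X_i$ a score at most $c_i$. Route (2) stays in $|a-b|\le D+q\le 2D$, and so does the route of Lemma 2 whenever $r_{j_i}$ is finite. Both routes are therefore available when needed, and the total cost is at most $7\sum c_i+2qB$.

Lemma 3 gives $\mathbb E[qB]\le q^{13}/k\le\varepsilon D$. Also $(g-1)m\le\varepsilon D$ and $q+g=O(\varepsilon D)$. By (1) and Markov's inequality, the script has length at most $(7+O(\varepsilon))d$ with probability at least $2/3$. Rescaling $\varepsilon$ finishes the proof. ∎
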